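# Large-data global regularity for Kolmogorov's two-equation model of turbulence in three dimensions

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the result

On a three-dimensional torus, with positive constants $\nu_0,\kappa_1,\dots,\kappa_4$ and $\mu=b/\omega$, Kolmogorov's model is
$$
\begin{aligned}
v_t+v\cdot\nabla v+\nabla p&=2\nu_0\operatorname{div}(\mu Dv),\qquad \operatorname{div}v=0,\\
\omega_t+v\cdot\nabla\omega&=\kappa_1\operatorname{div}(\mu\nabla\omega)-\kappa_2\omega^2,\\
b_t+v\cdot\nabla b&=\kappa_3\operatorname{div}(\mu\nabla b)-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}\tag{K}
$$
Here $Dv$ is the symmetric gradient. The basic question is whether the eddy viscosity that the flow generates prevents singularities for large data. The best results I know are these.

* Mielke–Naumann [MN] and Bulíček–Málek [BM] constructed global weak solutions. Their regularity and uniqueness are not known.
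* Kosewski–Kubica [KK1] constructed local strong solutions. Kosewski extended this to $H^s$, $s>3/2$. Cuvillier–Fanelli–Salguero [CFS] allowed $b_0$ to vanish.
* Kosewski–Kubica [KK2], the source paper, proved global regularity for small data when $\kappa_2>1/2$.
* Fanelli and Granero-Belinchón proved blow-up for one-dimensional versions with vanishing $b_0$.

To my knowledge, global regularity for arbitrary initial velocities was not known for any choice of the coefficients.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\max(\nu_0,\kappa_1)\le\varepsilon_0\kappa_3$, and let $\kappa_2,\kappa_4>0$ and the torus be arbitrary. Then every smooth datum with*
$$\operatorname{div}v_0=0,\qquad b_0>0,\qquad 0<\max\omega_0\le100\min\omega_0$$
*generates a unique global smooth solution of (K). If $\omega_0$ is constant, no condition on $\kappa_1$ is needed.*

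The constant $\varepsilon_0$ does not depend on the data. There is no restriction on the size of $v_0$, $b_0$, $1/b_0$ or any derivative, and $\nu_0$ may be arbitrarily small. The theorem follows from a criterion valid for all positive data and all $\kappa_1$.

**Theorem 2.** *Let $\nu_0\le\varepsilon_0\kappa_3$. A smooth solution on $[0,T)$, $T<\infty$, with $b_0,\omega_0>0$ extends smoothly past $T$ provided that*
$$\|\nabla\omega(t)\|_4^4\le C(1+\|b(t)\|_\infty)^{1/6}\qquad(0\le t<T).\tag{1}$$

**Limitations.** The constant $\varepsilon_0$ comes from compactness and is not explicit. I do not settle the case $\nu_0=\kappa_1=\kappa_3$, nor remove the bound $100$ from Theorem 1.

**Idea.** After rescaling at a singularity, convection disappears and $\omega$ becomes constant. As $\nu_0/\kappa_3\to0$, the velocity solves a Stokes system whose viscosity is an average of solutions $\beta$ of
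$$\tfrac12\Delta\beta^2+\theta\beta|f|^2=0,\qquad f=Dv,\quad\theta\ge0.\tag{2}$$
The main new fact, Lemma 2, is that every such viscosity dissipates the $H^2$ norm of the velocity. Since $H^2\subset C^{1/2}$, this excludes the singularity.

Rescaling by a Hölder seminorm is borrowed from L. Simon's proof of the Schauder estimates. Lemmas 1 and 2 use systematic integration by parts in the style of Jüngel–Matthes. Lemma 2 was suggested by the weighted positivity of the bilaplacian due to Maz'ya and Mayboroda.

### Standard facts used

**(F1)** Smooth positive data have a unique maximal smooth solution [KK1, CFS]. On bounded time intervals, $\omega$, $1/\omega$, $1/b$, $\|v\|_2$ and $\|b\|_1$ are bounded. By comparison with $\dot\omega=-\kappa_2\omega^2$, the ratio $\max\omega/\min\omega$ never exceeds its initial value [MN, KK2]. The usual $H^k$ energy estimates continue the solution while its $W^{1,\infty}$ norm is bounded.

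**(F2)** There is $\gamma_0\in(0,1)$ such that every continuous distributional solution $0\le u\le M$ of $u_t=\frac12\Delta u^2$ on $B_1\times(-c,0]$ satisfies $\|u(0)\|_{C^{\gamma_0}(B_{1/2})}\le C(M,c)$ [DF, DK].

**(F3)** A positive superharmonic $w$ on $\mathbb R^3$ satisfies $\operatorname{avg}_Bw\le8\inf_Bw$ on every ball, so it is an $A_2$ weight. Calderón–Zygmund operators and mollifiers are therefore bounded on $L^2(w)$ and $L^2(1/w)$, uniformly in $w$ [CF].

**(F4) Absorption.** If $\Phi\ge0$ is bounded and $\Phi(r)\le\frac12\Phi(R)+B(R-r)^{-k}$ for $r_1\le r<R\le r_2$, then $\Phi(r_1)\le C_kB(r_2-r_1)^{-k}$.

Fix $\gamma=\min(\gamma_0/3,1/40)$. We write $[\,\cdot\,]_\alpha$ for spatial Hölder seminorms and $\mathbb P$ for the Leray projection. Let $\phi=ce^{-\langle x\rangle}$ have integral one, and put $\phi_L=L^{-3}\phi(\cdot/L)$. Then
$$\Delta\phi\ge\tfrac12\phi-C\mathbf 1_{B_{10}}.\tag{3}$$

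## 2. The estimate for $\omega$

If $\omega_0$ is constant, then $\nabla\omega\equiv0$. So Theorem 1 follows from Theorem 2 and the next lemma.

**Lemma 1.** *If $\delta=3\kappa_1/\kappa_3$ is below an absolute constant and $\max\omega_0\le100\min\omega_0$, then (1) holds on bounded time intervals.*

*Proof.* Put $\ell=\log\omega$, $g=\nabla\ell$, $G=|g|^2$, $H=\nabla^2\ell$, $y=|g|\nabla\log b$ and $\rho=\mu b^{-\delta}$. In a frame where $g=|g|e_1$, write
$$H=\begin{pmatrix}h&q^T\\q&H'\end{pmatrix},\qquad \tau=\operatorname{tr}H',\qquad y=(y_1,y').$$
The material derivative of $\ell$ is $\kappa_1\mu(h+\tau+y_1)-\kappa_2\omega$. Integration by parts gives
$$\frac d{dt}\int b^{-\delta}G^2\le\int b^{-\delta}G^2\Big(4|Dv|-\frac{\delta\kappa_4}{\omega}|Dv|^2+\delta\omega\Big)-\kappa_1\int\rho G\,\mathcal D,$$
$$\mathcal D=4(3h+\tau-\delta y_1)(h+\tau+y_1)+3(1+\delta)|y|^2-12(y_1h+y'\cdot q).$$
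The bracket in the first integral is bounded above.

For any function $\varsigma(\ell)$, the divergences of $\rho G(g\operatorname{tr}H-Hg)$ and $\rho\varsigma G^2g$ are $\rho GE_1$ and $\rho GE_2$, where
$$E_1=4h\tau+\tau^2-|H'|^2-4|q|^2+(1-\delta)(y_1\tau-y'\cdot q)-G\tau,$$
$$E_2=(\varsigma'-\varsigma)G^2+\varsigma G\big(5h+\tau+(1-\delta)y_1\big).$$
At $\delta=0$,
$$\mathcal D-4E_1+E_2=12h^2+3y_1^2+4|H'|^2+4G\tau+\big(3|y'|^2-8y'\cdot q+16|q|^2\big)+E_2 .$$
Since $4|H'|^2\ge2\tau^2$, this form is positive definite in $(H,y,G)$ if
$$\varsigma'>2+2\varsigma+\tfrac{35}{48}\varsigma^2 .$$
Solutions of the corresponding Riccati equation exist on intervals of length $2\pi\sqrt{6/11}>4.64>\log100$. At each time, a translate of one fixed function therefore satisfies the strict inequality on the range of $\ell$.

Positivity persists for small $\delta$, so $\int\rho G\mathcal D\ge0$. Gronwall's lemma bounds $\int b^{-\delta}G^2$, which gives (1) when $\delta\le1/6$. ∎

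## 3. The key inequality

**Lemma 2.** *Let $f\in H^2_{loc}(\mathbb R^3)$ be vector valued. Let $0<\beta\in\bigcap_{p<\infty}W^{2,p}_{loc}$ solve (2) with a constant $\theta\ge0$. Put*
$$Q=\beta|\nabla^2f|^2+|\Delta\beta||\nabla f|^2+\frac{|f|^2|\nabla^2\beta|^2}{\beta},\qquad Q_0=\beta|\nabla f|^2+\frac{|f|^2|\nabla\beta|^2}{\beta}.$$
*Then for $\chi\in C_c^\infty$, with $C$ absolute,*
$$\int\chi^2Q\le C\int\chi^2\,\nabla^2(\beta f):\nabla^2f+C\int|\nabla\chi|^2Q_0 .$$

*Proof.* Put $g=\nabla\beta/\beta$, $G=|g|^2$, $S=\theta|f|^2/\beta$, $m=G+S$, $B=\nabla^2\beta/\beta$ and $P=B+m\,\mathrm{Id}$. Equation (2) says $\operatorname{tr}B=-m$. Hence $\beta P$ is divergence free and $\operatorname{tr}P=2m$. For each component of $f$ write $y=\nabla f$, $F=\nabla^2f$ and $d=\Delta f$. Sums over components are understood.

Write $X\simeq Y$ if $\beta(Y-X)=\operatorname{div}J$, and $X\preceq Y$ if $\beta(Y-X)\ge\operatorname{div}J$, for some field with $|J|\le C\sqrt{QQ_0}$. It suffices to prove $Q/\beta\preceq CI$, where
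$$I=\beta^{-1}\nabla^2(\beta f):F=|F|^2+2g\cdot Fy+fB:F .$$

The fields $\beta|y|^2g$ and $\beta(g\cdot y)y-\beta fPy$ give
$$2g\cdot Fy\simeq m|y|^2,\qquad fB:F\simeq g\cdot Fy+(g\cdot y)d-m|y|^2-mfd.$$
Let $F^0$ be the trace-free part of $F$. Its operator norm is at most $\sqrt{2/3}\,|F^0|$. Therefore
$$I\simeq|F^0|^2-3g\cdot F^0y+\tfrac13d^2+2m|y|^2-mfd\ \ge\ (\tfrac12G+2S)|y|^2-\tfrac34m^2|f|^2.\tag{4}$$

To bound the last term, put $z=\nabla|f|/|f|$ and $Z=g\cdot z$. Choose a frame with $g=|g|e_1$, and write $t=P_{11}$ and $z=(z_1,z')$. The divergences of $\beta|f|^2Pg$, $\beta|f|^2Gg$ and $\theta|f|^4g$ are $\beta|f|^2$ times, respectively,
$$E_1=|P|^2-2m^2+(2z-g)\cdot Pg,\qquad E_2=G(2Z+2t-5G-3S),\qquad E_3=S(4Z-2G-S).$$
From $|P|^2\ge t^2+\frac12(2m-t)^2+2P_{12}^2+2P_{13}^2$ we get
$$E_1\ge t(\tfrac32t-3G-2S+2Z)-\tfrac12G|z'|^2.$$
Minimizing over $t$,
$$\tfrac32E_1-\tfrac92E_2-\tfrac{13}4E_3\ge\tfrac94m^2-Z^2-\tfrac34G|z'|^2+S(\tfrac{13}2G-11Z)\ge\tfrac94m^2-(G+5S)|z|^2 .$$
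Since $|f||z|\le|y|$, this proves
$$\tfrac94m^2|f|^2\preceq(G+5S)|y|^2.\tag{5}$$

Combining (4) and (5) gives $\frac16m|y|^2\preceq I$. Then (5) gives $m^2|f|^2\preceq CI$. The identity in (4) gives $|F|^2\preceq CI$. Finally $|f|^2E_1\simeq0$ gives $|f|^2|B|^2\preceq CI$. ∎

## 4. A Liouville theorem

Say that $u$ *has stress* $\Sigma$, a symmetric tensor, if $\operatorname{div}u=0$ and $\operatorname{curl}(u_t-\operatorname{div}\Sigma)=0$.

Let $\mathcal V$ be the set of divergence-free fields on $\mathbb R^3$ with $u(0)=0$ and $[u]_\gamma\le1$. It is compact in $C^{\gamma/2}_{loc}$, and curl is injective on it. So in $\mathcal V$, distributional convergence of curls implies convergence.

**Removing the pressure.** For $\chi\in C_c^\infty$ and $\Gamma=(-\Delta)^{-1}$, define the nonnegative symmetric operator
$$Au=\operatorname{curl}\big(\chi\,\Gamma(\chi\operatorname{curl}u)\big).$$
For divergence-free $u$,
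$$Au=\chi^2u+\chi\nabla\Gamma(u\cdot\nabla\chi)-\chi\operatorname{curl}\Gamma(\nabla\chi\times u)+\nabla\chi\times\Gamma(\chi\operatorname{curl}u).$$
Thus $D(Au)=\chi^2Du+Nu$, where $N$ has order zero and kernel supported in $(\operatorname{supp}\chi)^2$.

The operator $N$ is bounded on Hölder spaces, and on $L^2(w)$ and $H^1(w)$ for $w$ as in (F3). For cutoffs between $B_r$ and $B_R$ its norms are polynomial in $(R-r)^{-1}$. The kernels of $N$ and $A-\chi^2$ are smooth whenever either variable is interior to $\{\chi=1\}$. If $u$ has stress $\Sigma$, then
$$\tfrac12\tfrac d{dt}\langle Au,u\rangle=-\int\Sigma:(\chi^2Du+Nu).\tag{6}$$

**Freezing coefficients.** Suppose $U_t=\mu_0(t)\Delta U+\mathbb P\operatorname{div}\mathcal R$ with $\mu_0\ge c>0$. By Duhamel's formula, the Littlewood–Paley pieces satisfy
$$|P_jU(x_0,t)|\le Ce^{-c4^j(t-t_0)}\|P_jU(t_0)\|_\infty+C2^{-j}\sup_{t'}\int\frac{2^{3j}|\mathcal R(x_0+y,t')|}{(1+2^j|y|)^{10}}\,dy.\tag{7}$$
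The same bound holds for $2^{-j}\nabla P_jU$, and for scalar equations.

Call $(v,w)$ *admissible* on a time interval if:

* $v$ is continuous into $\mathcal V$ and has stress $2wf$, where $f=Dv$;
* $w(1+|f|^2)$ is locally integrable;
* at almost every time, $w>0$, $\sqrt w\in H^1_{loc}$ and $\Delta w+|\nabla w|^2/w\le0$.

Testing the last inequality with $u^2$ gives, for compactly supported $u$,
$$\int u^2|\nabla w|^2/w\le4\int w|\nabla u|^2.\tag{8}$$
By mollification and (F3), identity (6) holds for admissible pairs. Admissibility is preserved by recentering, by changes of the time variable, and by the dilation
$$(v,w)\mapsto\big(R^{-\gamma}v(R\,\cdot),\,R^{-2}w(R\,\cdot)\big).$$

**Lemma 3.** *Let $(v,w)$ be admissible on an interval $J$ with right endpoint $s$. Put $\Theta(J)=\int_J\operatorname{avg}_{B_1}w$ and $M=\sup_J[v]_{C^\gamma(B_8)}$.*

*(i) If $\Theta(J)=2$ and $J'$ is the final subinterval with $\Theta(J')=1$, then*
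$$\int_{B_2}|\nabla v(s)|^2+\int_{J'}\!\int_{B_2}w\,(|\nabla v|^2+|\nabla^2v|^2)\le CM^2 .$$

*(ii) If $J=(s_*,s]$ with $s_*\ge-\infty$, $\Theta(J)<\infty$, and $v(s_j)\to0$ for some $s_j\downarrow s_*$, then $v(s)=0$.*

*Proof.* Use (6), the bound $\|Nv\|_\infty\le CM$, absorption, and the weighted Korn inequality given by (F3). This yields
$$\int_{s'}^s\!\int_{B_5}w|\nabla v|^2\le C\mathcal B,\qquad \mathcal B=\|v(s')\|^2_{L^2(B_8)}+M^2\Theta([s',s]).\tag{9}$$
Take $\chi=1$ on $B_3$, supported in $B_4$, and set $U=Av$, $F=DU$. Then
$$U_s=\mathbb P[\operatorname{div}(2wF)+H],\qquad H=-2\operatorname{div}(wNv)-2N^*(wf).\tag{10}$$
By (8), (9) and (F3), $\iint|H|^2/w\le C\mathcal B$.

Let $\eta(h)=\mathbf 1_{|h|<\delta}/(4\pi\delta|h|^2)$, a probability density. Define
$$\mathcal LU=\delta^{-2}(U-\eta*U),\qquad e(x)=\delta^{-2}\int\eta(h)|F(x+h)-F(x)|^2dh.$$
Superharmonicity gives $\mathcal Lw\ge0$, so
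$$2\int wF:\mathcal LF=\int|F|^2\mathcal Lw+\int we\ge\int we .$$
By Newton's theorem, $\mathcal LU=-\Psi*\Delta U=-2\Psi*\operatorname{div}F$, with $\Psi$ radial and $|\nabla\Psi|\le\eta/\delta$. Hence $|\mathcal LU|^2\le Ce$.

Test (10) with $\mathcal LU$ and let $\delta\to0$. Since $|\nabla^2U|\le C|\nabla F|$ pointwise,
$$\|\nabla U(s)\|_2^2+c\int_{s'}^s\!\int w|\nabla^2U|^2\le\|\nabla U(s')\|_2^2+C\mathcal B.\tag{11}$$

For (i), use (9) to choose $s'\in J\setminus J'$ with $\|\nabla U(s')\|_2\le CM$. Then apply (11) and $\|U-v\|_{C^2(B_2)}\le CM$.

For (ii), (9) bounds the dissipation up to $s_*$. Use $\Theta$ as the time variable and extend backwards by $v=0$, $w=1$. Apply (11) to the dilation by $R$, for which $\mathcal B\le CR^{-2}$. For fixed $r$ this gives
$$\int_{B_r}|\nabla v(s)|^2\le CR^{1+2\gamma}(R^{-2}+r^3R^{-3})\to0.\qquad∎$$

**Lemma 4.** *Let $(v,w)$ be admissible on $(-\infty,0]$. Assume that $\int\phi w$ is at most $1$, is locally bounded away from zero, and has infinite time integral.*

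*(a) Then $v\in L^2_{loc}H^2_{loc}$, and for all $x,r,s$,*
$$\int_{B_r(x)}|\nabla v(s)|^2\le Cr^{1+2\gamma}.\tag{12}$$

*(b) Suppose also that $w(s)=\int\beta\,d\pi_s(\beta,\theta)$ for probability measures $\pi_s$ carried by solutions of (2) with $f=Dv(s)$ and*
$$0\le\beta\in L^3_{loc},\qquad\theta\in[0,1],\qquad c\le\int\phi\beta\le1,$$
*where $c>0$ is locally uniform in $s$. Then $v\equiv0$.*

*Proof.* Part (a) is Lemma 3(i) at every centre and scale. For (b), we first prove qualitative regularity, with bounds locally uniform in space and time.

*Regularity of $\beta$.* For almost every $s$ we have $|f|^2\in L^3_{loc}$, so $\beta$ is continuous by elliptic regularity. Both $\beta^2$ and $\beta$ are superharmonic. Hence $\beta\ge c_R$ on $B_R$ and $\int_{B_R}\beta^2\le C_R$. By (12) and the Newtonian representation of $\beta^2$,
$$\sup_{B_r}\beta^2\le C(R-r)^{-3}+C\sup_{B_R}\beta .$$
Absorption bounds $\beta$. Then (12) bounds $\beta$, and hence $w$, in $C^\gamma_{loc}$.

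*Regularity of $v$.* Suppose $\operatorname{avg}_{B_r(x)}|f|\le Cr^{\alpha-1}$ locally, with $\gamma\le\alpha\le1$. By (12) this holds for $\alpha=\gamma$. For $x_0\in B_1$, apply (7) to (10), with $\mu_0=w(x_0,s)$ and $\mathcal R=2(w-\mu_0)\chi^2f$. The remaining terms contain $N$ or $N^*$ and are smooth on $B_3$. We obtain $|P_jU|\le C2^{-j(\alpha+\gamma)}$ on $B_1$.

If $\alpha+\gamma\le1$, Lemma 3(i) on small balls now improves $\alpha$ to $\alpha+\gamma/2$. If $\alpha+\gamma>1$, then $f$ is locally bounded. The latter occurs after finitely many steps.

Consequently $\beta$ and $w$ are bounded in $W^{2,p}_{loc}$ for all $p<\infty$. A difference quotient $u$ of $\nabla v$ has stress $2wDu$ plus a term bounded in $L^2_{loc}$. So (6) and absorption give $v\in L^2_{loc}H^3_{loc}$.

*The scale-invariant estimate.* Sum (6) over $u=\partial_k\partial_lv$, with cutoffs between radii $5/4$ and $3/2$. For each $\beta$, Lemma 2 controls the main term. Since $|\nabla^2(\beta f)|^2/\beta\le CQ$, (F3) bounds the term containing $N$ by
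$$C(R-r)^{-C}\Big(\int_{B_R}Q\Big)^{1/2}\Big(\int_{B_R}\beta|\nabla^2v|^2\Big)^{1/2}.$$
Bound $Q_0$ using (8) for $\beta$. Integrate in $\pi_s$ and in time, and absorb. For a fixed cutoff this gives
$$\langle A\nabla^2v,\nabla^2v\rangle(s)\le C\int_{B_2}|\nabla^2v(s')|^2+C\int_{s'}^s\!\int_{B_2}w(|\nabla v|^2+|\nabla^2v|^2).$$
Lemma 3(i) provides $s'$ for which the right side is at most an absolute constant. The left side is $\|\chi\nabla^2\operatorname{curl}v\|_{\dot H^{-1}}^2$. Interior elliptic regularity gives $\int_{B_1}|\nabla^2v(s)|^2\le C$ for almost every $s$.

This constant does not depend on $\theta$ or on the qualitative bounds, so it applies to every dilation:
$$\int_{B_R}|\nabla^2v(s)|^2\le CR^{2\gamma-1}\to0 .$$
Thus $v(s)$ is affine, and the only affine element of $\mathcal V$ is $0$. ∎

## 5. Rescaling at a singularity

Assume (1). Put $\varepsilon=\nu_0/\kappa_3$, $c_*=\sqrt{\kappa_3/\kappa_4}$ and
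$$\mathcal N(t)=\max\big\{[v(t)]_\gamma/c_*,\ \varepsilon[b(t)]_{2\gamma}^{1/2}\big\}.$$
In this section constants may depend on the solution and the coefficients.

Suppose first that $\mathcal N$ is bounded. Then $v,b,\omega,\mu$ are bounded in $C^\gamma$. Freezing $\mu$ at $x_0$ in (7) gives
$$\sup_t\|v\|_{C^{1+\gamma}}\le C\big(1+\sup_t\|\nabla v\|_\infty\big),$$
so $\nabla v$ is bounded by interpolation. The scalar equations then have bounded sources, and the same argument bounds $\nabla b$ and $\nabla\omega$. By (F1) the solution continues.

So at a singularity there are times $t_0$ near $T$ at which $\mathcal N_0:=\mathcal N(t_0)=\max_{[0,t_0]}\mathcal N$ is arbitrarily large. Define $r_0$ by $r_0^{-3/2-\gamma}=\mathcal N_0$. Interpolation with (F1) gives
$$\|v\|_\infty^2+\|b\|_\infty\le Cr_0^{-3}\quad\text{on }[0,t_0].$$
Choose $x_0$ and a second point at distance $r$ that realize at least half of the dominant seminorm at time $t_0$. Then $r\le Cr_0$.

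Let $K=\mathcal N_0r^\gamma$, and let $X(t)$ be the particle path through $(x_0,t_0)$. Set
$$x'=\frac{x-X}{r},\quad dt'=\frac{\nu_0K^2\,dt}{r^2\omega(X,t)},\quad v'=\frac{v-v(X,t)}{c_*K},\quad b'=\frac b{K^2},\quad a=\frac{\omega(X,t)}{\omega},$$
with $t'=0$ at $t_0$. Drop the primes and write $f=Dv$. Then
$$
\begin{gathered}
v\text{ has stress }2abf-\sigma_1(t)\,v\otimes v,\\
\varepsilon(b_t+\sigma_1v\cdot\nabla b+\sigma_2b)=\operatorname{div}(ab\nabla b)+ab|f|^2 .
\end{gathered}\tag{13}
$$
Here $\sigma_1,\sigma_2=O(r^{1-\gamma})$, the time interval has length at least $cr^{2\gamma-2}$, and $b\ge cr^3$. By (1), $\|\nabla a\|_{L^4(B_1(x))}\le Cr^{1/8}$.

Put $\sigma=r^{1/10}$. For $\mathcal N_0$ large we have, on $\mathbb R^3\times[-1/\sigma,0]$,
$$
\begin{gathered}
v(t)\in\mathcal V,\qquad[b(t)]_{2\gamma}\le\varepsilon^{-2},\qquad b\ge\sigma^{31},\qquad a>0,\qquad a(0,t)=1,\\
|\sigma_1|+|\sigma_2|+\|\nabla a\|_{L^4(B_1(x))}\le\sigma\le e^{-1/\varepsilon}.
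\end{gathered}\tag{14}
$$
By construction, $\sup_{B_1}|v(\cdot,0)|+\varepsilon^2\operatorname{osc}_{B_1}b(\cdot,0)\ge\frac12$.

If Theorem 2 failed for every $\varepsilon_0$, we would obtain such solutions with $\varepsilon\to0$. It therefore remains to prove the following.

**Proposition 5.** *Let $(v_n,b_n)$ be smooth, spatially periodic solutions of (13)–(14) with $\varepsilon_n\to0$. Then $\varepsilon_n^2\operatorname{osc}_{B_1}b_n(\cdot,0)\to0$, and $v_n(\cdot,0)\to0$ in $\mathcal V$.*

## 6. Proof of Proposition 5

We pass to subsequences freely and usually omit $n$. Constants are now independent of $n$.

### Step 1. Basic estimates

Put $\lambda(t)=\int\phi b$ and $\Lambda=1+\lambda$. By (14),
$$|b-\lambda|\le C\varepsilon^{-2}\langle x\rangle,\qquad|a-1|\le C\sigma\langle x\rangle.\tag{15}$$
Let $\zeta\in C_c^\infty$ or $\zeta=\phi_L$. If $k'(b)=bh'(b)$ and $k(0)=0$, then
$$\varepsilon\frac d{dt}\int\zeta h(b)=\int k(b)\Delta\zeta+\int a\zeta\big(-h''b|\nabla b|^2+h'b|f|^2\big)+\mathrm{Err}.\tag{16}$$
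The error collects $\int k(b)\operatorname{div}((a-1)\nabla\zeta)$ and the terms with $\sigma_1,\sigma_2$. By (14) and (15), for large $n$:

* $|\mathrm{Err}|\le\sqrt\sigma\,\Lambda^{1+\alpha}$ if $h=b^\alpha$ with $0<\alpha\le1$;
* $|\mathrm{Err}|\le\sqrt\sigma\,\Lambda$ if $h=\log b$ or $h=\log(b+\varepsilon)$.

Identity (6), the bound $\|Nv\|_\infty\le C$ and absorption give, on any time interval $I$,
$$\int_I\!\int_{B_R}b|f|^2\le C_R\Big(1+\int_I\Lambda\Big).\tag{17}$$
Test the equation for $b$ with a bump function, writing $b\nabla b=\frac12\nabla(b^2-\lambda^2)$. Then (15) and (17) give
$$\operatorname{osc}_I\lambda\le C\varepsilon^{-5}\Big(1+\int_I\Lambda\Big).\tag{18}$$

### Step 2. The assertion about $b$

Put $\ell=1+\varepsilon^2b(0,0)$, $\tau=\ell t/\varepsilon^3$ and $z=\varepsilon^2(b-b(0,0))$. Then $[z]_{2\gamma}\le1$ and
$$z_\tau=\operatorname{div}\Big(a\,\frac{z+\ell-1}{\ell}\nabla z\Big)+\mathcal R .$$
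On a bounded cylinder where $z$ is bounded, (17) shows that the heating part of $\mathcal R$ is $O(\varepsilon)$ in $L^1$. The other parts are $O(\sigma)$ as distributions.

Test with a bump function of unit mass at scale $R\ge1$. The diffusion term is at most $CR^{2\gamma-2}\sup_{B_R}(z+\ell)/\ell$. A continuity argument gives, for large $n$,
$$|z|\le CR^{2\gamma}\quad\text{on }B_R\times\big[-cR^2/(1+R^{2\gamma}/\ell),\,0\big].$$
The equation and the spatial Hölder bound give a locally uniform limit $z$.

If $\ell\to\infty$, the limit is an ancient solution of the heat equation with $[z]_{2\gamma}\le1$, so it is constant.

Otherwise $u=z+\ell-1\ge0$ solves $\ell u_\tau=\frac12\Delta u^2$. Applying (F2) to $R^{-2\gamma}u(Rx,\ell R^{2-2\gamma}\tau)$ gives $\operatorname{osc}_{B_1}u(\cdot,0)\le CR^{2\gamma-\gamma_0}\to0$. This proves the first assertion.

### Step 3. The velocity cannot oscillate where $b$ is small

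**Claim.** *If $t_n\in[-\sigma^{-1/2},0]$ and $\lambda_n(t_n)\to0$, then $v_n(t_n)\to0$.*

Let $v_n(t_n)\to v_*$ and $\delta=\lambda(t_n)^{1/4}+\varepsilon\to0$. Let $I$ be the longest interval ending at $t_n$ with
$$|I|\le\sigma^{-1/4},\qquad\int_I\!\int\phi b^{3/2}\le\varepsilon\delta.$$
In (16) with $h=\sqrt b$, the integrated error and the boundary term at $t_n$ are $o(\varepsilon\delta)$. Hence
$$\sup_I\int\phi\sqrt b\le C\delta,\qquad\int_I\!\int_{B_R}\big(|\nabla b^{3/4}|^2+\sqrt b\,|f|^2+b|f|\big)\le C_R\,\varepsilon\delta.\tag{19}$$
So the stress tends to zero in $L^1(B_R\times I)$. Therefore $v_n(t)\to v_*$ uniformly for $t\in I$.

*Case 1: $|I|=\sigma^{-1/4}$.* Take $h=\log b$ in (16). Since $b\ge\sigma^{31}$,
$$\int_I\!\int_{B_R}|f|^2\le C_R\big(\log(1/\sigma)+|I|^{1/3}\big)=o(|I|).$$
Thus $Dv_*=0$.

*Case 2: $\int_I\int\phi b^{3/2}=\varepsilon\delta$.* Put $Z_n=(\varepsilon\delta)^{-1}\int_Ib^{3/2}dt$. By (19), $\sqrt{Z_n}$ is bounded in $H^1_{loc}$. By (16), $\int Z_n\Delta\zeta\le o(1)$ for $\zeta\ge0$. So the limit $Z$ is superharmonic. It is nonzero by (3), and hence locally bounded below.

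Replacing $b$ by $b_1=\min(b,\delta)$ does not change $Z$. Indeed, (19) gives $|\{b>\delta\}\cap B_R|\le C\sqrt\delta$ and bounds $b^{3/2}/(\varepsilon\delta)$ in $L^1_tL^3_{loc}$. Also $b_1^{3/2}|f|\le\sqrt\delta\,b|f|$. With $\odot$ the symmetric product, integrate
$$b_1^{3/2}f=D(b_1^{3/2}v)-v\odot\nabla b_1^{3/2}$$
over $I$ and divide by $\varepsilon\delta$. The limit is $D(Zv_*)-v_*\odot\nabla Z=0$. Testing with $\psi/Z\in H^1\cap L^\infty$, $\psi\in C_c^\infty$, gives $Dv_*=0$.

In both cases $v_*$ is affine, so $v_*=0$.

### Step 4. The limit of the velocity

Introduce the time $s=-\int_t^0\Lambda$, and put $\hat b=b/\Lambda$, $\theta=1/\Lambda$. Then $\int\phi\hat b+\theta=1$. By (17), the stress in the time $s$ is bounded in $L^2_{loc}L^1_{loc}$. So $v_n\to v$ in $C_{loc}((-\infty,0];\mathcal V)$. **Suppose that $v(\cdot,0)\ne0$.**

Use (16) with $h=\log(b+\varepsilon)$, and put $\hat k=k(b)/\Lambda$. Then $0\le\hat b-\hat k\le(\varepsilon\hat b)^{1/2}$. By (15) and (18), the boundary terms on a bounded $s$-interval $J$ are $O(\varepsilon\log(1/\varepsilon))$. So for $\zeta\ge0$,
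$$\int_J\!\int\Big(\hat k\,\Delta\zeta+a\zeta\frac{|\nabla\hat k|^2}{\hat b}\Big)\le o(1).\tag{20}$$
It follows that $(\max(b,\varepsilon)/\Lambda)^{1/2}$ is bounded in $L^\infty_{loc}L^2_{loc}\cap L^2_{loc}H^1_{loc}$. Hence $\hat b\rightharpoonup w$ in $L^{5/3}_{loc}$ and $\nabla\hat k\rightharpoonup\nabla w$ in $L^{5/4}_{loc}$. By convexity, $\Delta w+|\nabla w|^2/w\le0$.

Taking $\zeta=\phi_L$ in (20), and using (3) and the superharmonicity of $w$, gives
$$\limsup_n\int_J\!\int\phi_L\hat b\le C|J|\qquad(L\ge1).\tag{21}$$
In particular no mass of $\phi\hat b$ escapes to infinity. By Step 3, $\int\phi w$ is bounded below on any set of times on which $v(s)$ stays away from $0$ in $\mathcal V$.

Let $(s_*,0]$ be the maximal interval on which $v(s)\neq0$. Write $f_n=Dv_n$ and $f=Dv$. Pass to the limit in $\hat kf_n=D(\hat kv_n)-v_n\odot\nabla\hat k$, and divide by $w$ as in Step 3. This shows $\hat bf_n\rightharpoonup wf$. By (17) and convexity, $w|f|^2\in L^1_{loc}$. So $(v,w)$ is admissible on $(s_*,0]$.

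If $\int_{s_*}^0\int\phi w$ were finite, then $v(s_j)\to0$ along some $s_j\downarrow s_*$, and Lemma 3(ii) would give $v(\cdot,0)=0$. So this integral is infinite and $s_*=-\infty$. Lemma 4(a) now applies.

Finally, compare (6) for $v_n$ and for $v$. All other terms converge, so $\iint\chi^2\hat b|f_n|^2\to\iint\chi^2w|f|^2$. Consequently, for smooth $F$,
$$\iint\chi^2\hat b|f_n-F|^2\to\iint\chi^2w|f-F|^2 .$$
We have $f\in L^2_{loc}H^1_{loc}$ and, by superharmonicity, $w\in L^\infty L^2_{loc}$. Choose space-time mollifications $F_n$ of $f$ whose radii tend to zero slowly enough that, on compact subsets of $\{s<0\}$,
$$\iint\hat b|f_n-F_n|^2\to0,\qquad\varepsilon\|\partial_sF_n\|_\infty\to0,\qquad F_n\to f\text{ in }L^2H^1.\tag{22}$$
The $F_n$ inherit the bound (12).

### Step 5. The viscosity is in equilibrium at most times

Fix $\psi\in C_c^\infty(B_R)$ and a compact interval $J\subset(-\infty,0)$. Put
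$$\mathcal E_n=\int\big(\tfrac12b^2\Delta\psi+b|F_n|^2\psi\big)\,dx .$$

**Claim.** *$\mathcal E_n/\Lambda^2\to0$ in $s$-measure on $J$.*

Fix $\delta>0$. Choose $M_1$ so that $\|F_n\|_{H^1(B_R)}\le M_1$ off a set of measure $\delta$. Then fix a large $L>R$, and choose $M_2$ so that $\|F_n\|_{H^1(B_{2L})}\le M_2$ off another such set.

**(a) Time windows.** Put $Y=L^{3\gamma/2}+\int\phi_Lb^{3/4}$ and $m=Y^{4/3}$. By (15), $m$ and $\Lambda$ are comparable up to a factor $C_L\varepsilon^{-2}$.

Use (16) with $h=b^{3/4}$, together with (3). Absorb the negative term by applying, at scale $L$ and to $u=b^{7/8}$, the inequality
$$\int_{B_{10}}u^2\le\eta\int_{B_{10}}|\nabla u|^2+C_\eta\Big(\int_{B_{10}}u^{6/7}\Big)^{7/3}.$$
For large $n$ we obtain, with absolute constants,
$$\varepsilon L^2\frac{dY}{dt}+Cm^{7/4}\ge c\int\phi_Lb^{7/4}+cL^2\operatorname{avg}_{B_{2L}}|\nabla b^{7/8}|^2.\tag{23}$$
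In particular $\frac d{dt}(1/m)\le(4\tau_0\varepsilon L^2)^{-1}$ for an absolute $\tau_0>0$.

Starting from its right end, cover $J$ by windows
$$I_j=[t_{j+1},t_j],\qquad|I_j|=\tau_0\varepsilon L^2/m_j,\qquad m_j=m(t_j).$$
Let $I_j'$ be $I_j$ doubled backwards. Then $m\le2m_j$ on $I_j'$, and $m\ge\frac23m_{j+1}$ on $I_j$. The $I_j'$ overlap at most three times. By (23), each has $s$-length at most $C_L\varepsilon$.

To count the windows, note that
$$\int_{I_j}m\,dt\ge c\varepsilon L^2\,\frac{m_{j+1}}{m_j}\ge c\varepsilon L^2\Big(1+\log\frac{m_{j+1}}{m_j}\Big).$$
The logarithms telescope to $O(\log(1/\varepsilon))$ by (18). Also $\int m\,dt\le C_JL^{2\gamma}$ by (21). So for large $n$,
$$\#\{\text{windows}\}\le C_JL^{2\gamma}/(\varepsilon L^2).\tag{24}$$

Let $d_n\to0$ be the integral of $b|f_n-F_n|^2\,dx\,dt$ over $B_{2L}\times\bigcup I_j'$. Call a window *good* if:

* it contains a time at which both bounds $M_1,M_2$ hold;
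* the same integral over $B_{2L}\times I_j'$ is at most $\varepsilon\sqrt{d_n}$.

The other windows have total $s$-measure at most $2\delta+o(1)$.

**(b) The limit on good windows.** Take any sequence of good windows. On $B_2\times(-2\tau_0,0)$ set
$$\beta_n(y,\tau)=b\big(Ly,\ t_j+\varepsilon L^2\tau/m_j\big)/m_j .$$
By (23), $\beta_n^{3/4}$ is bounded in $L^\infty L^1$ and $\beta_n^{7/8}$ in $L^2H^1$. So $\beta_n$ is bounded in $L^{9/4}$. These bounds are absolute.

By goodness and (22), the heating terms are bounded in $L^1$. The Aubin–Lions lemma gives $\beta_n\to\beta$ in $L^2$. The heating terms then converge strongly in $L^1$, and
$$\beta_\tau=\tfrac12\Delta\beta^2+V\beta,\qquad V=\lim L^2|F_n(L\,\cdot)|^2/m_j.\tag{25}$$
Here $V\in L^3$ is **independent of time**, by (22). By (12) and $m_j\ge L^{2\gamma}$, it satisfies $\int_{B_r(y)}V\le Cr^{1+2\gamma}$ with $C$ absolute.

**(c) Estimates for the limit.** We show that, with $C$ absolute,
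$$\beta\le C\quad\text{and}\quad\iint|\partial_\tau\beta^2|^2\le C\qquad\text{on }B_1\times(-\tfrac32\tau_0,0).\tag{26}$$

The first bound is Moser's iteration. Pass to the limit in the chain rule with $h'=\min(\beta_n,k)^{q-1}$, $q>1$, and let $k\to\infty$. Provided $\beta^{q+1}$ and $V\beta^q$ are locally integrable, this gives
$$\tfrac1q\partial_\tau\beta^q+\tfrac{4(q-1)}{(q+1)^2}|\nabla\beta^{(q+1)/2}|^2\le\tfrac1{q+1}\Delta\beta^{q+1}+V\beta^q .$$
The bound on $V$ and Schur's test give
$$\int Vu^2\le Cr^{2\gamma}\int(|\nabla u|^2+r^{-2}u^2)\qquad(r\le1).$$
Use this to absorb $V\beta^q\le V\beta^{q+1}+V$.

Take $q_i=\frac54(\frac43)^i$ and the usual shrinking cylinders, and let $\mathcal Y_i=1+\iint\beta^{q_i+1}$ on the $i$-th cylinder. On the next cylinder, the norms of $\beta^{q_i}$ in $L^\infty L^1$ and of $\beta^{q_i+1}$ in $L^1L^3$ are at most $C^{i+1}\mathcal Y_i$. Hölder's inequality gives $\mathcal Y_{i+1}\le C^{i+1}\mathcal Y_i^{4/3}$. Since $V\in L^3$, it also gives the integrability needed for the next step. Thus $\beta\le C$ and $\|\nabla\beta^2\|_2\le C$ on an intermediate cylinder.

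For the second bound put $u=\beta^2$, and let the subscript $h$ denote a backward time average. Test the averaged equation (25) with $\zeta^2\partial_\tau u_h$, where $\zeta$ vanishes near the parabolic boundary. Since $\partial_\tau\beta_h\,\partial_\tau u_h\ge c|\partial_\tau u_h|^2$,
$$c\iint\zeta^2|\partial_\tau u_h|^2\le C+\iint\zeta^2V\beta_h\,\partial_\tau u_h .$$
As $V\in L^2$, this shows $\zeta\partial_\tau u\in L^2$. When $h\to0$, the last term becomes $\frac23\iint\zeta^2V\partial_\tau\beta^3$. Integration by parts in time bounds it by $C\|V\|_1\le C$. This proves (26).

**(d) Summation.** Return to the variables $x=Ly$ and $\tau'=L^2\tau$. Averaged over the window, (26) becomes
$$\operatorname{avg}\int_{B_L}|\partial_{\tau'}\beta^2|^2dx\le C/L .$$
So increments of $\beta$ over $\tau'$-times at most $1$ have averaged $L^4(B_R)$ norm at most $CL^{-1/4}$.

Moreover $\mathcal E_n/m_j^2\to\mathcal E$ in $L^1(d\tau)$, where
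$$\mathcal E=\int\big(\tfrac12\beta^2\Delta\psi+\beta W\psi\big)dx=\frac d{d\tau'}\int\psi\beta\,dx,\qquad\|W\|_{L^2(B_R)}\le CM_1^2,$$
and $W$ is independent of time. The second formula bounds the mean of $\mathcal E$ over a unit $\tau'$-interval by these increments. The first bounds its deviation from that mean. Hence $\operatorname{avg}|\mathcal E|\le C_{\psi,M_1}L^{-1/4}$.

Now estimate the $s$-measure of $\{|\mathcal E_n|>\delta\Lambda^2\}$ in the window, using $ds=\varepsilon L^2(\Lambda/m_j)\,d\tau$.

* Times with $\Lambda\le m_jL^{-3\gamma}$ contribute at most $C\varepsilon L^2L^{-3\gamma}$.
* By Chebyshev's inequality, the remaining times in the set have $\tau$-measure at most $C_{\psi,M_1,\delta}L^{6\gamma-1/4}+o(1)$.
* The density $\Lambda/m_j$ is at most $C$ plus a function of $L^1(d\tau)$ norm at most $CL^3e^{-L/2}+o(1)$. This follows from (26) inside $B_L$ and from (23) outside.

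These bounds are uniform over good windows, because the sequence in (b) was arbitrary. Summing with (24),
$$\limsup_n\big|\{s\in J:|\mathcal E_n|>\delta\Lambda^2\}\big|\le2\delta+C\big(L^{-\gamma}+L^{8\gamma-1/4}\big),$$
with $C$ independent of $L$. Since $8\gamma<1/4$, letting $L\to\infty$ and then $\delta\to0$ proves the claim.

### Step 6. Conclusion

By the $H^1$ bound following (20), the pairs $(\hat b_n,\theta_n)$ generate a Young measure $\pi_s$ on $L^2_{loc}\times[0,1]$. It is carried by pairs with $\sqrt\beta\in H^1_{loc}$, and $w(s)=\int\beta\,d\pi_s$.

By (21), $\int\phi\beta=1-\theta$ almost surely. By Step 3 this is bounded away from zero, locally uniformly in $s$.

Finally,
$$\mathcal E_n/\Lambda^2=\int\big(\tfrac12\hat b^2\Delta\psi+\theta\hat b|F_n|^2\psi\big).$$
Apply Step 5 to a countable dense family of $\psi$, and use (22). This shows that $\pi_s$ is carried by solutions of (2) with $f=Dv(s)$.

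Lemma 4(b) gives $v\equiv0$, contradicting the assumption in Step 4. This proves Proposition 5, and with it Theorems 2 and 1. ∎
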